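# CHAOS UNDER IDENTICAL VELOCITY RESETS: ARBITRARY DIMENSION AND SPLITTING OF THE THRESHOLD

Claude

*Autonomous unpublished manuscript*

*Abstract*: Particles in an anharmonic potential receive the same random velocity resets at regular intervals. For polynomial potentials with a nondegenerate convex leading term, the transition from synchronization to chaos is proved in every dimension, and the threshold is located up to constant factors at high temperature. Friction and time-dependent forcing are allowed, and the motion between resets need not be integrable. For full resets in a homogeneous potential, the sum of the Lyapunov exponents tends to the Kolmogorov–Sinai entropy of the Hamiltonian flow. For the Duffing oscillator with full resets of small amplitude $\beta$ there is no single threshold: the Lyapunov exponent changes sign at least $c/\beta^2$ times as the interval grows.

## 1. Introduction

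Fahy & Hamann [1992] found that confined particles, restarted at intervals $\tau$ with a common random velocity, approach one trajectory when $\tau$ is short and stay apart when it is long. The effect was studied further by Kaulakys & Vektaris [1995] and Chen [1996]. Kaulakys *et al.* [1999] observed it numerically in a one-dimensional oscillator with friction and periodic forcing. They describe the transition by a threshold $\tau_c$ and remark that the dimension is not essential.

Rigorous results are available for neighboring problems. Full resets at short intervals contract distances in strongly convex potentials with bounded Hessian [Chen & Vempala, 2022]. Positive Lyapunov exponents are known for random standard maps [Blumenthal *et al.*, 2017], for weakly damped bilinear diffusions [Bedrossian *et al.*, 2022], and for the one-dimensional single-well Duffing oscillator with small friction and white noise [Baxendale, 2026].

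Periodic resets in several dimensions present two further difficulties. The motion between resets is generally unknown. Moreover, a resonance could bring the tangent vector to every reset with no velocity component.

Here both difficulties are removed by a transversality estimate that is uniform in the duration of the motion. This proves the transition in every dimension (Theorem 1) and gives a formula for the sum of the exponents (Theorem 2). We then solve the weak-noise limit of the Duffing model with full resets and show that its threshold is not unique (Theorem 3).

Several ideas are borrowed. Bedrossian *et al.* [2022] obtain chaos by setting the smoothing effect of noise on tangent directions against the shear produced by a scaling symmetry. We implement this with unitary operators, in the tradition of Virtser [1980] and Guivarc'h [1980]. The transversality estimate uses symplectic Sturm theory [Arnold, 1985], and Theorem 2 is an analog of the averaging formula of Herman and of Avila & Bochi [2002]. The energy estimate uses a fluctuation identity of the type in Seifert [2005].

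## 2. Models and Theory

Particles of unit mass move in $\mathbb R^d$ according to

$$\dot x=v,\qquad \dot v=-\nabla V-\gamma v,\qquad V(x,t)=U(x)+W(x)-F(t)\cdot x. \tag{1}$$

Here $U$ is a homogeneous polynomial of degree $k=2m\ge4$ whose Hessian is positive definite at every $x\ne0$. The polynomial $W$ has degree less than $k$, and $F$ is bounded and continuous. We assume $\gamma\ge0$, with $F=0$ if $\gamma=0$. An example is $V=|x|^4-|x|^2-ax_1\sin\omega t$. We call the system *pure* if $W$, $F$ and $\gamma$ vanish.

At the times $j\tau$ the velocities are reset:

$$v_j=\alpha v_j^-+\beta\zeta_j,\qquad 0\le\alpha<1,\quad\beta>0. \tag{2}$$

The $\zeta_j$ are independent standard Gaussian vectors, common to all particles. Write $z_j=(x_j,v_j)$ and $T_n=\partial z_n/\partial z_0$, and denote tangent vectors by $u=(\xi,\eta)$. Let $\overline\lambda$ and $\underline\lambda$ be the upper and lower limits of $(n\tau)^{-1}\ln\|T_n\|$. "Almost surely" refers to the noise and to Lebesgue-almost all initial conditions.

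The relevant parameters are

$$\Theta=\frac{\beta^2}{1-\alpha^2},\qquad \Omega=\Theta^\kappa,\quad \kappa=\frac12-\frac1k,\qquad S=\Omega\tau,\qquad K=\frac S{1-\alpha}. \tag{3}$$

Thus $\Theta$ is the temperature and $K$ is the ratio of the thermal frequency to the damping rate of the resets. Measure position, velocity and time in the units $\Theta^{1/k}$, $\Theta^{1/2}$ and $1/\Omega$. Resets then occur at intervals $S$, and

$$\dot v=-\nabla U_\Theta(x)-gv+f(t),\qquad v_j=\alpha v_j^-+\varepsilon\zeta_j,\qquad\varepsilon^2=1-\alpha^2. \tag{4}$$

As $\Theta\to\infty$, the coefficients of $U_\Theta$ tend to those of $U$, and $g=\gamma/\Omega\to0$. Since $f=\Theta^{1/k-1}F$, we have $|f|\le g$ for large $\Theta$. In the pure case, Eq. (4) does not depend on $\Theta$. We call the motion between two resets a *flight*.

Put

$$H=\tfrac12|v|^2+U_\Theta+2,\qquad E=\tfrac12|v|^2+U,$$

so that $H\ge1$ for large $\Theta$. Let $\nu_0\propto e^{-E}dz$ be the Gibbs probability measure of the pure system. Positive constants $c,C$ do not depend on $\alpha,\beta,\tau$ unless this is stated. Remainders such as $O(\ln n)$ may depend on all parameters and on the trajectory.

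We also use the $S$-periodic function $\mu(t)=K-t$, $0\le t<S$. It satisfies

$$\mu(S^-)=\alpha K,\qquad h:=\int_0^S\mu\,dt=\tfrac12K^2\varepsilon^2\in[KS/2,\,KS]. \tag{5}$$

The first lemma describes the statistics of one particle.

**Lemma 1.**

(i) *If $\gamma=0$, the Gibbs measure proportional to $e^{-H}dz$ is ergodic and is the only stationary law of $(z_j)$.*

(ii) *If $K\le K_1$ and $\Theta$ is large enough, depending on $K_1$, then almost surely $\limsup n^{-1}\sum_{j<n}H(z_j)\le C$.*

(iii) *Take a sequence of systems with $1\le K\le K_1$ and $\Theta\to\infty$. For each, take a trajectory outside a null set and any weak limit point $\nu$ of $n^{-1}\sum_{j<n}\delta_{z_j}$. Then $\nu\to\nu_0$ weakly.*

*Proof.* (i) Let $(x',v')$ be the end of the flight from $(x,v)$. We claim that, for every $x$, the analytic function $\det(\partial x'/\partial v)$ is not identically zero.

Suppose that the maximal rank is $r<d$. Near a point of this rank, $v\mapsto x'$ is a submersion onto an $r$-dimensional manifold. The action of the flight has differential $v'\cdot dx'$. It is therefore locally a function of $x'$, and its differential fixes the tangential part of $v'$. On a fiber $x'=\text{const}$, the vector $v'$ thus fills an open subset of an affine space of dimension $d-r$. By analyticity, a whole line of final velocities $v'$ gives flights from $x$ to $x'$, all with the same action.

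Along this line $H\to\infty$. The virial identity

$$[x\cdot v]_0^S=\int_0^S(|v|^2-kU_\Theta)\,dt+o(H)$$

has left side $O(\sqrt H)$. Hence the action equals $\frac{k-2}{k+2}SH+o(H)$, a contradiction.

Both the flight and the reset preserve the Gibbs measure. The reset is an Ornstein–Uhlenbeck operator in $v$, so it strictly decreases the $L^2$ norm of any function that depends on $v$. An invariant function therefore satisfies $\phi=\phi(x)=\phi(x')$ almost everywhere. By the claim, $(x,v)\mapsto(x,x')$ is a local diffeomorphism somewhere above every $x$. So $\phi$ is almost everywhere constant near every point, which proves ergodicity. The claim also shows that the law after two resets has a density. Every stationary law is thus absolutely continuous, and equals the Gibbs measure.

(ii) For $\gamma=0$ use (i). Otherwise put $H_j=H(z_j)$ and $Q_n=\frac12\sum_{j=1}^n(|v_j|^2-|v_j^-|^2)$. The transition density $p$ of a reset satisfies $\int p(v,v')e^{(|v'|^2-|v|^2)/2}dv=1$, and a flight multiplies volume by $e^{-dgS}$. Therefore

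$$\int\mathbb E_{z_0}e^{Q_n-H_n/2}\,dz_0=e^{dgSn}\int e^{-H/2}dz.$$

Multiplying by $n^{-2}e^{-dgSn}$ and summing gives $Q_n\le H_n/2+dgSn+O(\ln n)$ almost surely. During flights, $\dot H=f\cdot v-g|v|^2\le g(1-|v|^2)/2$. Hence

$$H_n+g\int_0^{nS}|v|^2dt\le(2d+1)gSn+O(\ln n). \tag{6}$$

Take $\Theta$ so large that $g\le1$ and $gK\le1$. Then $H$ changes by a bounded factor during a flight, and

$$\frac d{dt}\left(\tfrac12|x|^2+\mu x\cdot v\right)=\mu\left(|v|^2-x\cdot(\nabla U_\Theta+gv-f)\right)\le\mu\,(C|v|^2+C-H).$$

The differentiated quantity is at least $-K^2H$. By (5), its jumps are the martingale increments $K\varepsilon x_j\cdot\zeta_j$. Their sum is $o(\sum_{j<n}H_j)$ by the martingale strong law. Integration gives

$$(ch-o(1))\sum_{j<n}H_j\le CK\int_0^{nS}|v|^2dt+Chn+K^2H_n.$$

By (6), the right side is at most $Chn+O(\ln n)$.

(iii) The measures are tight by (ii). Pass to a subsequence along which $\alpha$, $K$ and $\nu$ converge. For $\phi$ in a countable dense family in $C_c^\infty$, the martingale strong law shows that the time average of $\mathbb E[\phi(z_{j+1})\mid z_j]-\phi(z_j)$ vanishes.

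If $\lim\alpha<1$, the transition operators converge locally uniformly to that of a pure system, and (i) applies. If $\alpha\to1$, then $S\to0$, and the same difference divided by $S$ converges uniformly to

$$v\cdot\nabla_x\phi-\nabla U\cdot\nabla_v\phi+K^{-1}(\Delta_v\phi-v\cdot\nabla_v\phi).$$

A probability measure annihilating this generator is stationary for the Langevin diffusion [Echeverría, 1982]. The only stationary law of that diffusion is $\nu_0$ [Mattingly *et al.*, 2002]. ∎

Next consider the pure Hamiltonian flow $\Phi_t$ and its derivative $T(z,t)$. Write $z'=\Phi_tz$ and $u'=(\xi',\eta')=T(z,t)u$. The quantity $dE(u)=\nabla U\cdot\xi+v\cdot\eta$ is conserved. Euler's identity shows that $mv\cdot\xi-x\cdot\eta$ has time derivative $(m-1)dE(u)$. Consequently

$$(m-1)\,t\,|dE(u)|\le m\,(|z||u|+|z'||u'|). \tag{7}$$

The graph $\Gamma(z,t)=\{(u,u')\}\subset\mathbb R^{4d}$ is Lagrangian when the symplectic form of the first factor is reversed. So are the planes

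$$\Pi_1=\{\eta=\eta'=0\},\qquad\Pi_2=\{\eta=\xi'=0\}.$$

Let $\sigma_i(z,t)$ be the least distance from a unit vector of $\Gamma(z,t)$ to $\Pi_i$.

**Lemma 2.** *For $i=1,2$ and every $t\ge1$,*

$$\int\ln\frac1{\sigma_i(z,t)}\,d\nu_0(z)\le C. \tag{8}$$

*Proof.* Fix a trajectory with $E=1$ and a duration $t'\ge0$, and lengthen the flight at both ends. The plane $\Gamma_s=\Gamma(\Phi_{-s}z,t'+2s)$, $0\le s\le1$, consists of the vectors $y=(u(-s),u(t'+s))$. They satisfy $dy/ds=\mathcal J\mathcal Hy$. Here $\mathcal J$ is the complex structure of the doubled space, and $\mathcal H$ is the direct sum of the Hessians of $E$ at the two ends. Both Hessians enter with a positive sign, because the first factor has both its time and its form reversed. Thus

$$a(s)\le\mathcal H\le C,\qquad a(s)=c\min\{|x(-s)|,|x(t'+s)|\}^{k-2}.$$

A Lagrangian plane is spanned by vectors $\cos\theta_l\,e_l+\sin\theta_l\,\mathcal Je_l$, with $(e_l)$ an orthonormal basis of $\Pi_i$. In these terms $\sigma_i=\min_l|\sin\theta_l|$.

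If $\Gamma_s$ is a graph $\{e+\mathcal JRe\}$ over $\Pi_i$, then $R$ is symmetric with eigenvalues $\tan\theta_l$. Differentiation gives $e\cdot R'e=y\cdot\mathcal Hy$ for $y=e+\mathcal JRe$. Taking unit eigenvectors, for which $|y|^2=1+\tan^2\theta_l$, we obtain

$$a(s)\le\theta_l'\le C.$$

Rotating $\Pi_i$ by $e^{\varphi\mathcal J}$ shifts all angles equally. So the graph assumption can always be met locally, and the inequality holds for all $s$.

Each angle is monotone and has bounded variation. It follows that $\int_0^1a(s)\mathbf 1_{\{\sigma_i\le\delta\}}ds\le C\delta$. On the level $E=1$ the speed is bounded, and $(|x|^2)''\ge1$ near $x=0$. The time spent in $|x|\le r$ during a unit interval is therefore at most $Cr$. Taking $r=\delta^{1/(k-1)}$ gives

$$\mathrm{Leb}\{s\in[0,1]:\sigma_i\le\delta\}\le Cr+C\delta r^{2-k}\le C\delta^{1/(k-1)}.$$

Let $P_\delta(t')$ be the microcanonical probability on $E=1$ that $\sigma_i(z,t')\le\delta$. By invariance of that measure, the integral of $P_\delta$ over any interval of length $2$ is at most $C\delta^{1/(k-1)}$.

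Now write $z=(E^{1/k}\hat x,E^{1/2}\hat v)$. Under $\nu_0$, the point $\hat z$ is microcanonical, and $E$ is an independent Gamma variable of shape $d/2+d/k$. The scaling preserves $\Pi_i$, so

$$\sigma_i(z,t)\ge\min(E^\kappa,E^{-\kappa})\,\sigma_i(\hat z,tE^\kappa).$$

The density of $tE^\kappa$ is unimodal and is bounded uniformly in $t\ge1$. Its suprema over consecutive intervals of length $2$ therefore have a bounded sum. Hence $\sigma_i(\hat z,tE^\kappa)\le\delta$ has probability at most $C\delta^{1/(k-1)}$. Since $|\ln E|$ is integrable, (8) follows. ∎

Finally, let $\alpha>0$ and follow the point $Z_j=(x_j,v_j,[u_j])$ in $\mathbb R^{2d}\times\mathbb{RP}^{2d-1}$. One step consists of a diffeomorphism, namely the flight followed by multiplication of $v$ and $\eta$ by $\alpha$, and then the addition of $\varepsilon\zeta_j$ to $v$. Let $\tilde Z_j$ be the point just before this addition, and put $\rho=\alpha e^{-gS}$.

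**Lemma 3.** *Suppose that $H(z_n)=O(n)$ almost surely. Let $B$ be a Borel set whose section at every fixed $(x,[u])$ lies in a slab of width $r$ in $v$-space. Let $n_B$ count the $j\le n$ with $Z_j\in B$, or alternatively those with $\tilde Z_j\in B$. Almost surely, along the $n$ with $n_B\ge n/4$,*

$$\frac1n\ln\|T_n\|\ge\frac1{128d}\ln\left(1+\frac{\varepsilon^2}{r^2}\right)+\ln\rho-o(1). \tag{9}$$

*Proof.* Let $P$ be Gaussian convolution in $v$ with variance $\varepsilon^2$, and put $\psi=P\phi$. Fix $(x,[u])$, and let $\partial$ denote differentiation normal to the slab. Plancherel's theorem and the one-dimensional inequality $\|\psi\|_\infty^2\le\|\psi\|\|\psi'\|$ give

$$\|\psi\|^2+\varepsilon^2\|\partial\psi\|^2\le\|\phi\|^2,\qquad\int_B|\psi|^2dv\le r\|\psi\|\|\partial\psi\|.$$

For $A>0$, let $M$ be multiplication by $(1+A\mathbf 1_B)^{1/2}$. With $y=\varepsilon^2/r^2$, these inequalities imply that on $L^2(dZ)$

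$$\|PM\|^2=\|MP\|^2\le D:=1+\frac{A^2}{4y}.$$

Composition with a diffeomorphism, multiplied by the square root of its Jacobian, is unitary. For $|u_0|=1$, the product of the first $n$ Jacobians is $J_n=\rho^{2dn}|T_nu_0|^{-2d}$. Therefore the function

$$Z_0\mapsto\mathbb E_{Z_0}\left[J_n^{1/2}(1+A)^{n_B/2}(1+|z_n|)^{-2d}\right]$$

has $L^2$ norm at most $CD^{n/2}$. Summing with weights $n^{-2}D^{-n/2}$ shows that almost surely

$$\ln J_n+n_B\ln(1+A)\le n\ln D+O(\ln n).$$

Choose $A=\frac14\min(y,\sqrt y)$. By concavity of the logarithm,

$$\tfrac14\ln(1+A)-\ln D\ge\tfrac1{16}\left[\ln(1+\min(y,\sqrt y))-\tfrac14\min(y,1)\right]\ge\tfrac1{64}\ln(1+y).$$

This proves (9). ∎

## 3. Results in arbitrary dimension

**Theorem 1.** *Fix the data in (1) and $\alpha_0\in(0,1)$. There are $c,C>0$, depending only on these, with the following properties.*

(a) *If $0\le\alpha<1$, $K\le c$ and $\Theta\ge C$, then almost surely $\overline\lambda\le-c\,\Omega K$, and two identically driven particles satisfy*

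$$\limsup_{n\to\infty}\frac1{n\tau}\ln|z_n-z_n^*|\le-c\,\Omega K. \tag{10}$$

(b) *For every $K_1$ there is $\Theta_1$ such that, if $\alpha_0\le\alpha<1$, $C\le K\le K_1$ and $\Theta\ge\Theta_1$, then almost surely*

$$\underline\lambda\,\tau\ge c\ln\left[1+(1-\alpha)(1+S^2)\right]>0. \tag{11}$$

*In the pure case no condition on $\Theta$ is needed, and (11) holds for all $K\ge C$.*

The last sentence follows from (a) and (b), because the rescaled pure system does not depend on $\Theta$.

*Proof of (a).* Let $(\xi,\eta)$ be the difference of two trajectories, and let $H$ now denote the sum of their energies. During flights $\dot\eta=-q\xi-g\eta$, where $q$ is the Hessian of $U_\Theta$ averaged over the segment joining the particles. A tangent vector obeys the same equation with coinciding particles, so the argument covers both assertions.

Let $x$ be the position of the first particle and $q_-$ the least eigenvalue of $q$. Our assumption on $U$ gives

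$$q_-\ge c|x|^{k-2}-\delta_\Theta,\qquad\|q\|^p\le CH,\qquad p=\frac m{m-1}, \tag{12}$$

where $\delta_\Theta\to0$ as $\Theta\to\infty$.

Let $t$ be the time since the last reset, and define

$$b=K^{1/m},\qquad\Xi=\xi+\mu\eta,\qquad Y=bKe^{-t/K}|\eta|,\qquad N=|\Xi|+Y.$$

At a reset $\Xi$ is unchanged by (5), and $Y$ does not increase because $\alpha\le e^{-S/K}$. During flights $\dot\Xi=-\mu q\Xi+\mu^2q\eta-g\mu\eta$. For small $K$ this gives

$$\dot N\le(-\mu q_-+bK\|q\|)N+\left(\frac{CK\|q\|}b-\frac1{2K}\right)Y.$$

Apply the inequality $(a_1-a_2)_+\le a_1^pa_2^{1-p}$ to the last bracket. By (12),

$$\frac d{dt}\ln N\le-\mu q_-+CK^{1+1/m}H. \tag{13}$$

It remains to show that the particle does not stay near the origin, where the Hessian may be small or negative. Write $\langle\phi\rangle_n=(nh)^{-1}\int_0^{nS}\mu\,\phi(x(t))\,dt$. Choose $G\in C_c^\infty$ equal to $|x|^2/2$ near $0$. Then

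$$\mathcal LG:=\Delta G-\nabla U_\Theta\cdot\nabla G\ge\tfrac12-C|x|^{k-2}.$$

The variable $X=x+\mu v$ satisfies $\dot X=-\mu(\nabla U_\Theta+gv-f)$ and jumps by $\sqrt{2h}\,\zeta_j$. The conditional mean of the jump of $G(X)$ is $h\Delta G(X)+O(h^{3/2})$. Within one flight, all values of $x$ and $X$ differ by at most $CK\sqrt H$. Replacing $X$ by $x$ in the derivatives of $G$ thus produces errors bounded by

$$C\min(1,K\sqrt H)\,H^{1-1/k}\le CK^{1/m}H.$$

Since $G$ is bounded, the martingale strong law and Lemma 1(ii) give $\limsup|\langle\mathcal LG\rangle_n|\le C(K^{1/m}+g)$. For small $K$ and $g$ it follows that $\liminf\langle|x|^{k-2}\rangle_n\ge c$. Integrating (13), we obtain

$$\limsup\frac{\ln N(nS)}{nh}\le-c+\delta_\Theta+CK^{1/m}\le-c/2.$$

At the reset times $N$ is a fixed norm, and $h/\tau\ge\Omega K/2$. This proves (a). ∎

*Proof of (b).* By Lemma 2 and Markov's inequality there is $C_1$ such that, for every $t\ge1$, the set

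$$\mathcal G_t=\{z:E(z)<C_1,\ \sigma_1(z,t)>1/C_1\}$$

has $\nu_0$-measure at least $7/8$. For a pure flight starting in $\mathcal G_t$, every tangent vector satisfies

$$|u|+|u'|\le2C_1\max(|\eta|,|\eta'|). \tag{14}$$

Together with (7), this gives

$$t\max\{|dE_z(u)|,|dE_{z'}(u')|\}\le C_2\max(|\eta|,|\eta'|), \tag{15}$$

where $C_2$ depends only on $U$. By (14), inequality (15) persists with constant $2C_2$ and a nonzero right side under small perturbations of $z'$ and $T(z,t)$. The allowed perturbation is uniform for bounded $t$.

Fix $t_1\ge1$, to be chosen below. Put $L=\lceil t_1/S\rceil$ and $t=LS$. Compare the $L$ flights following reset $j$, ending just before reset $j+L$, with one pure flight of duration $t$.

If $L=1$, then $t\le K_1$, and the two motions and their derivatives are as close as required once $\Theta$ is large. If $L>1$, then $t\le2t_1$. The intermediate resets have total damping $(L-1)(1-\alpha)\le t_1/K$ and total variance $(L-1)\varepsilon^2\le2t_1/K$. Gronwall's and Doob's inequalities then give the required closeness with conditional probability at least $7/8$, provided that $z_j\in\mathcal G_t$, $K\ge C(t_1)$ and $\Theta$ is large.

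The condition $z\in\mathcal G_t$ is open in $(z,t)$, and $t$ ranges over a bounded interval. By Lemma 1(iii) it holds with lower frequency at least $3/4$ when $\Theta\ge\Theta_1$. The martingale strong law, applied to each residue class of $j$ modulo $L$, now shows that (15) holds with constant $2C_2$ for the actual motion with lower frequency at least $5/8$.

Whenever it holds, the end with the larger $|\eta|$ lies in

$$B=\{(x,v,[u]):\ \eta\ne0,\ |\nabla U(x)\cdot\xi+v\cdot\eta|\le2C_2|\eta|/t\}.$$

The sections of $B$ are slabs of width $r=4C_2/t$. Multiplying $v$ and $\eta$ by $\alpha$ maps $B$ to a set $\tilde B$ with thinner slabs. For every large $n$, either $Z_j\in B$ or $\tilde Z_j\in\tilde B$ occurs at least $n/4$ times. Lemma 3, applied to both counts, gives

$$\underline\lambda\,\tau\ge\frac1{128d}\ln\left(1+\frac{(1-\alpha)t^2}{16C_2^2}\right)-(1-\alpha)\left(1+\frac1{\alpha_0}\right).$$

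Here we used $\varepsilon^2\ge1-\alpha$ and $gK\le1$. Since $\ln(1+(1-\alpha)y)\ge(1-\alpha)\ln(1+y)$, we can choose $t_1$, depending only on $U$ and $\alpha_0$, so that the first term is at least twice the second. Finally $t\ge\max(1,S)$, and (11) follows. ∎

The transition therefore occurs at $\tau\asymp(1-\alpha)/\Omega$. For quartic potentials this is $(1-\alpha)^{5/4}\beta^{-1/2}$, with exponents independent of the dimension, the friction and the forcing.

For full resets, $\alpha=0$, the tangent map is singular and Lemma 3 does not apply. In the pure case Lemma 2 gives a more precise result. Each step multiplies $\xi$ by the block $T_{xx}$ of $T(z_j,S)$. By Lemma 1(i) and Oseledets' theorem, these products have nonrandom exponents $\lambda_1\ge\dots\ge\lambda_d$. Let $s_1\ge\dots\ge s_d\ge1$ be the $d$ largest singular values of $T(z,S)$, and put

$$\Sigma(S)=\int\ln(s_1\cdots s_d)\,d\nu_0 .$$

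**Theorem 2.** *In the pure case with $\alpha=0$, for every $S\ge1$,*

$$\Sigma(S)-C\le\tau\sum_i\lambda_i\le\tau\sum_i\max(\lambda_i,0)\le\Sigma(S). \tag{16}$$

*In particular, $\lambda_1\tau\ge d^{-1}\ln S-C$, so the motion is chaotic for all sufficiently long intervals. As $\tau\to\infty$, both sums of exponents tend to the Kolmogorov–Sinai entropy of the Hamiltonian flow at temperature $\Theta$.*

*Proof.* The map $u\mapsto(u,Tu)$ multiplies volume by $\prod_i(s_i+s_i^{-1})$. Following it by the orthogonal projection along $\Pi_2$ gives the map $(\xi,\eta)\mapsto(\eta,\xi')$, whose determinant is $\pm\det T_{xx}$. Hence

$$|\det T_{xx}|\ge\sigma_2^{2d}\,s_1\cdots s_d .$$

Since $\tau\sum\lambda_i=\int\ln|\det T_{xx}|\,d\nu_0$, Lemma 2 gives the first inequality in (16). Every exterior power of $T_{xx}$ has norm at most $s_1\cdots s_d$, which gives the last.

Taking $u$ parallel to $\nabla E$ in (7) yields $s_1\ge cS|v|/(1+E)$. Thus $\Sigma(S)\ge\ln S-C$.

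By the subadditive ergodic theorem, $\Sigma(S)/\tau$ tends to the Gibbs average of the sum of the positive exponents of the Hamiltonian flow. This average is its entropy, by the formula of Pesin [1977] applied on each compact energy level. ∎

## 4. Splitting of the threshold at weak noise

Theorem 1 locates the transition only within a range of $\tau$. We now show that a single transition point need not exist. Take $d=1$, $V=x^4-x^2$ and $\alpha=\gamma=0$, and return to the original units. By Lemma 1(i), the exponent is given by $\tau\lambda(\tau)=\mathbb E\ln|T_{xx}|$, where the average is over the Gibbs measure at temperature $\beta^2$.

Let $y$ be exponentially distributed with mean $s$, and let $\chi$ be an independent uniform angle. Define

$$\Lambda(\varphi,s)=\mathbb E\ln\left|\cos(\varphi+y)-y\sin(\varphi+y)+y\sin\chi\right|. \tag{17}$$

The average of $\ln|a+y\sin\chi|$ over $\chi$ is $\ln(y/2)+\operatorname{arcosh}\max(1,|a|/y)$. Thus $\Lambda$ is an explicit single integral. It is continuous, and $\pi$-periodic in $\varphi$.

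**Theorem 3.** *As $\beta\to0$, uniformly for $\beta^2\tau_0$ in compact subsets of $(0,\infty)$,*

$$\int_{\tau_0}^{\tau_0+\pi/2}\left|\tau\lambda(\tau)-\Lambda\left(-2\tau,\tfrac32\beta^2\tau\right)\right|d\tau\to0. \tag{18}$$

*There are $0<s_-<s_+$ such that, for all small $\beta$, every interval of length $\pi/2$ in the range $s_-\le\frac32\beta^2\tau\le s_+$ contains sets of positive measure on which $\lambda>0$ and on which $\lambda<0$. Hence $\lambda(\tau)$ changes sign at least $c/\beta^2$ times.*

*Proof.* Let $e$ be the energy above a minimum $x_*=\pm1/\sqrt2$. Near that minimum there are analytic coordinates $(P,Q)$, tangent to $(2(x-x_*),v)$, in which $e=(P^2+Q^2)/2$ and the flow is a rotation with frequency $w(e)$. This follows from the area-preserving Morse lemma [Vey, 1977]. Here $w(0)=2$, and the classical anharmonic correction is

$$w'(0)=\frac{V''''(x_*)}{8\cdot2^3}-\frac{5V'''(x_*)^2}{24\cdot2^5}=-\frac32 .$$

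Put $P+iQ=\sqrt{2e}\exp(i\theta)$ and $\psi=w(e)\tau$. The flight gives $P'=P\cos\psi+Q\sin\psi$, and so

$$\frac{\partial P'}{\partial P}=\cos\psi+\tau e\,w'(e)\,[\sin(2\theta-\psi)-\sin\psi].$$

As $\beta\to0$, the variables $e/\beta^2$ and $\theta$ become independent, standard exponential and uniform respectively. With $y=3\tau e/2$ we have $\psi=2\tau-y+o(1)$. Along any sequence with $-2\tau\to\varphi$ modulo $2\pi$ and $3\beta^2\tau/2\to s$, the variable $T_{xx}$ therefore converges in law to the expression inside the modulus in (17).

We next control the logarithm. For $e$ below a small fixed $e_0$, the normal form gives $\|T\|\le C(1+\tau e)$. For larger $e$, Gronwall's inequality gives $\ln\|T\|\le C\tau(1+e)$, and these energies have exponentially small Gibbs weight. Hence $\mathbb E\ln^2\|T\|\le C$.

Let $\vartheta$ be the polar angle of the vector $T(1,0)^{\mathsf T}$. Since $\det T=1$,

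$$|T_{xx}|\ge\frac{|\cos\vartheta|}{\|T\|},\qquad\frac{d\vartheta}{d\tau}=-\sin^2\vartheta-V''\cos^2\vartheta .$$

Put $M=1+\max|V''|\le C(1+e)$, with the maximum taken along the orbit. Then $|\vartheta'|\le M$, and $\vartheta'\le-1/2$ wherever $\cos^2\vartheta\le1/(2M)$. In an interval of length $\pi/2$, the angle passes through this region at most $CM$ times. Each passage contributes a bounded amount to $\int\ln^2|\cos\vartheta|\,d\tau$. It follows that

$$\int_{\tau_0}^{\tau_0+\pi/2}\mathbb E\ln^2|T_{xx}|\,d\tau\le C .$$

Truncating the logarithm at $\pm R$ thus causes an integrated error of at most $C/R$. The truncated expectations converge, by the convergence in law. Letting $R\to\infty$ proves (18).

To determine the signs, put $Z=1+iy+y\exp(i\chi)$. After a shift of $\chi$,

$$\Lambda=\mathbb E\ln\left|\operatorname{Re}[Z\exp(i(\varphi+y))]\right|.$$

We use the Fourier series $\ln|\cos t|=-\ln2+\cos2t-\frac12\cos4t+\cdots$. By Jensen's formula, the mean of $\Lambda$ over $\varphi$ is

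$$\tfrac12\mathbb E\ln(1+y^2)-\ln2 .$$

This increases continuously in $s$ from $-\ln2$ to infinity, so it has a unique zero $s_*$.

Expanding $1/\bar Z$ in a geometric series shows that the average of $Z/\bar Z$ over $\chi$ is $(1-iy)^{-2}$. The first Fourier coefficient of $\Lambda$ is therefore

$$c_1(s)=\frac2\pi\int_0^\pi\Lambda\exp(-2i\varphi)\,d\varphi=\frac1s\int_0^\infty\frac{\exp(2iy-y/s)}{(1-iy)^2}\,dy .$$

Rotating the contour to $y=it$ gives

$$\operatorname{Re}c_1(s)=\frac1s\int_0^\infty\frac{\exp(-2t)}{(1+t)^2}\sin\frac ts\,dt>0, \tag{19}$$

because the factor multiplying the sine is positive and strictly decreasing.

Thus $\Lambda(\cdot,s_*)$ has mean zero and does not vanish identically. By continuity, there are two arcs of $\varphi$ on which $\Lambda\ge c$ and $\Lambda\le-c$ respectively, for all $s$ in some interval $[s_-,s_+]$ around $s_*$. The phase $-2\tau$ covers both arcs in every interval of length $\pi/2$, and (18) completes the proof. ∎

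## 5. Conclusions

First, identical periodic resets produce a transition from synchronization to chaos in every dimension. At high temperature it occurs at $\tau\asymp(1-\alpha)\Theta^{1/k-1/2}$, also in the presence of friction and time-dependent forcing. Second, rare full resets in a homogeneous potential reproduce the entropy of the Hamiltonian motion, and they create chaos even when that entropy is zero. Third, for the Duffing oscillator with weak full resets, positive and negative exponents alternate an unbounded number of times as $\beta\to0$.

These results have limits. The proofs in arbitrary dimension use the convexity of the leading term. Outside the pure case, Theorem 1 establishes chaos only for $\alpha>0$ and in a range of $K$ that becomes arbitrarily wide as the temperature grows. Theorem 3 concerns the sign of the exponent for full resets, and the same splitting for partial resets is not proved here.
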